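# Sobolev estimates for two dimensional gravity water waves: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Alazard and Delort which bounds in $L^2$ the derivatives $\partial_x^jZ^p$ of a small, decaying solution of the water waves system, where $Z=t\partial_t+2x\partial_x$. In conformal variables we write two first order systems whose quadratic source terms are antiholomorphic. Wu's change of variables makes their coefficients constant up to quadratic terms, and the source terms drop out of the energy identity by orthogonality. A norm with time dependent weights handles all the vector fields in one Gronwall inequality.

## Introduction

### Description of the problem

Consider an irrotational perfect fluid filling the domain $\{y<\eta(t,x)\}$, under unit gravity. Let $\phi$ be the velocity potential, harmonic with $\nabla\phi\in L^2$. Denote by $\psi,V,B$ the traces of $\phi,\partial_x\phi,\partial_y\phi$ on the surface, so that $\partial_x\psi=V+B\partial_x\eta$. The Craig–Sulem–Zakharov system can be written
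$$
\partial_t\eta+V\partial_x\eta=B,\qquad \partial_t\psi+V\partial_x\psi=-\eta+\tfrac12(V^2+B^2).\tag{0.1}
$$
Small localized solutions decay like $t^{-1/2}$. Long time Sobolev bounds therefore require an energy to which the quadratic terms do not contribute.

Wu [10] found such an energy and proved almost global existence. Her equations involve the Hilbert transform of the moving curve, and her estimate loses a logarithm. Ionescu and Pusateri [8] removed this loss, with one vector field $Z$, by analyzing the resulting Calderón commutators. Hunter, Ifrim and Tataru [6] gave a simpler approach through modified energies in conformal variables; see also [7] and, at low regularity, [1]. There $Z$ is applied once, so that the linearized equation suffices.

The theorem of Alazard and Delort [2, Theorem 1.2.2], on which their global existence result [3] rests, allows any number of iterates of $Z$. Each iterate costs exactly one derivative. Their proof, the only one we know, paralinearizes the Dirichlet–Neumann operator, commutes $Z^p$ with it, and performs two paradifferential normal forms at each step of an induction. We prove the same theorem without these tools, using only textbook Fourier analysis.

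### Outline of the method

• **Two systems with antiholomorphic quadratic terms.** We use the conformal unknowns $W,Q,Y,R$ of [6], and the polynomial form of the equations which goes back to Dyachenko [5]. The pair $(W,Q)$ solves a system with antiholomorphic right hand side; this is Lemma 2.1 of Wu [11]. It controls low frequencies. For high frequencies we use $(Y-P|Y|^2,\ R-P(\bar YR))$, where $P$ is the projection on negative frequencies. Up to constant factors and cubic terms, these are two members of the sequence $\Theta^{(j)}$ of [11].

• **One change of variables.** We apply the vector fields in the variable $\kappa=\alpha+2\operatorname{Re}W$ and use a local, indefinite energy. Both ideas come from [10]. Unlike [10], we keep the unknowns holomorphic in the conformal variable $\alpha$ and leave the quadratic terms in the equations. They disappear when the energy identity is read back in the variable $\alpha$. Thus no singular integral other than $P$ occurs, and no trilinear correction of the energy has to be constructed.

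• **One norm.** Only a few derivatives decay at the sharp rate. As in [2], this is harmless because the estimates are triangular. We give $\partial^jZ^p$ the weight $t^{-(j+2p)\sqrt\varepsilon}$, which builds the triangular structure into the product rule. The same weight absorbs the logarithmic loss of $P$ on $L^\infty$.

## 1. Statement of the main result

Fix integers $s,s_0,s_1$ and real numbers $\gamma,\rho$ with
$$
\gamma\ge9,\qquad s-3\ge s_1\ge s_0\ge s/2+\gamma,\qquad \rho\ge s_0 .
$$
This contains the range considered in [2]. Let $\omega=\psi-T_B\eta$ be Alinhac's good unknown, where $T$ is the paraproduct recalled in Appendix A.1. Set
$$
M_s^{(k)}(t)=\sum_{p\le k}\Big(\|Z^p\eta\|_{H^{s-p}}+\||D|^{1/2}Z^p\omega\|_{H^{s-p}}\Big),
$$
$$
N_\rho^{(s_0)}(t)=\sum_{p\le s_0}\Big(\|Z^p\eta\|_{C^{\rho-p}}+\||D|^{1/2}Z^p\psi\|_{C^{\rho-p}}\Big).
$$
As in [2], $\psi$ is defined modulo constants. A *solution* is a solution of (0.1) such that $(\eta,|D|^{1/2}\psi,|D|^{1/2}\omega)$ is continuous in time with values in $H^s\times H^\gamma\times H^s$. Its data have *size $\varepsilon$* if, at $t=1$ and for all $p\le s_1$, the norms
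$$
\|(x\partial_x)^p\eta\|_{H^{s-p}},\quad \||D|^{1/2}(x\partial_x)^p\psi\|_{H^{s-p-1/2}},\quad \||D|^{1/2}(x\partial_x)^p\omega\|_{H^{s-p}}\tag{1.1}
$$
are at most $\varepsilon$.

**Theorem 1.1** (Alazard–Delort). *There is $B_2>0$ such that, for all $T_0>1$ and $B_\infty,B'_\infty>0$, there is $\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $T>T_0$. Let $(\eta,\psi)$ be a solution on $[1,T[$ with data of size $\varepsilon$, such that for $t\in[T_0,T[$*
$$
\|\eta\|_{C^\gamma}+\||D|^{1/2}\psi\|_{C^{\gamma-1/2}}\le B_\infty\varepsilon t^{-1/2},\tag{1.2}
$$
$$
N_\rho^{(s_0)}(t)\le B_\infty\varepsilon t^{-1/2+B'_\infty\varepsilon^2}.\tag{1.3}
$$
*Set $\delta_k=(s+k)\sqrt\varepsilon$. Then $\delta_{s_1}<1/32$, $M_s^{(s_1)}(T_0)<\frac14B_2\varepsilon$, and*
$$
M_s^{(k)}(t)\le\tfrac12B_2\,\varepsilon\,t^{\delta_k}\qquad(1\le t<T,\ \ 0\le k\le s_1).
$$

**Remarks.** (i) In [2] the data are written $\varepsilon(\eta_0,\psi_0)$, with norms at most one. Since $\omega$ is not linear in the data, the third condition has to be read on the good unknown of the data actually prescribed, as the local existence result [2, Proposition 1.2.1] requires. This is (1.1).

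(ii) We do not assume that $M_s^{(s_1)}(t)$ is finite. This is part of the conclusion.

From now on, the constants in $\lesssim$ and $\sim$, and a small constant $c_0>0$, depend only on $s$ and on the cut-off defining $T$. The number $\varepsilon$ is small in terms of all the other parameters.

## 2. Nonlinear estimates in weighted norms

This section introduces the norms and the rules for products and changes of variables.

We write $\partial$ and $Z$ whatever the name of the space variable. One has $\partial Z=(Z+2)\partial$ and $\partial_tZ=(Z+1)\partial_t$. The projections $P$ and $\bar P=1-P$ commute with $\partial$ and $Z$. We call $f$ *holomorphic* if $Pf=f$, and *antiholomorphic* if $Pf=0$. Products of holomorphic functions are holomorphic, and a holomorphic $f$ equals $2P\operatorname{Re}f$.

An index $I=(j,p)$ has *order* $|I|=j+p$ and *rank* $\operatorname{rk}I=j+2p$. Set
$$
\Gamma^I=\partial^jZ^p,\qquad \Gamma_k^I=\partial^j(Z+k)^p,\qquad \mathcal I=\{(j,p):\ j+p\le s-1,\ p\le s_1\},
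$$
$$
\lambda=t^{-\sqrt\varepsilon},\qquad w_I=\lambda^{\operatorname{rk}I},\qquad \ell=1+\log t .
$$

**Definition 2.1.** At a fixed time $t\ge1$, for $|\sigma|\le1$ and $0\le k\le5$,
$$
\|f\|_\sigma=\sum_{I\in\mathcal I}w_I\|\Gamma^If\|_{H^\sigma},\qquad
[f]_k=\sum_{|I|\le s/2+k}\Big(\|\Gamma^If\|_{L^\infty}+t^{-2}\|\Gamma^If\|_{H^1}\Big),
$$
$$
\langle f\rangle=\|f\|_{C^3}+\lambda[f]_3 .
$$

Replacing $\Gamma^I$ by $\Gamma^I_k$ gives equivalent norms, because $w_I$ increases when $p$ decreases. In particular $\|\partial f\|_{\sigma-1}\lesssim\|f\|_\sigma$. Using the index $(j-1,p)$ for low frequencies, we also get
$$
w_I\|\Gamma^If\|_{H^\sigma}\lesssim\||D|^\sigma f\|_0\qquad\text{if } I=(j,p)\in\mathcal I,\ j\ge1,\ 0\le\sigma\le1.\tag{2.1}
$$

**Lemma 2.2.** *One has*
$$
[fg]_k\lesssim[f]_k[g]_k,\qquad [Pf]_k\lesssim\ell\,[f]_k.\tag{2.2}
$$
*If $\partial f\in L^2$, and $\dot C^{1/2}$ denotes the Hölder seminorm, then*
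$$
\|\partial Pf\|_{L^\infty}\lesssim\|f\|_{\dot C^{1/2}}+\|\partial^2f\|_{L^\infty},\qquad
\|f\|_{\dot C^{1/2}}+\|\partial f\|_{L^\infty}\lesssim\||D|^{1/2}f\|_{C^1}.\tag{2.3}
$$

*Proof.* The first bound is Leibniz' rule. The second is the argument of Brezis and Gallouët [4]. The frequencies $|\xi|\le t^{-4}$ and $|\xi|\ge t^4$ contribute $O(t^{-2}\|f\|_{H^1})$ to $\|Pf\|_{L^\infty}$, and there are $O(\ell)$ dyadic blocks in between.

The block of $\partial Pf$ at frequency $2^n$ is $O(\min(2^{n/2}\|f\|_{\dot C^{1/2}},2^{-n}\|\partial^2f\|_{L^\infty}))$. That of $f$ is $O(2^{-n/2}\min(1,2^{-n})\||D|^{1/2}f\|_{C^1})$. Summation over $n\in\mathbb Z$ gives (2.3). ∎

**Lemma 2.3.** *Let $|\sigma|\le1$ and $\Pi(f,g)=f\partial g-\partial T_fg$. Then*
$$
\|fg\|_\sigma\lesssim\langle f\rangle\|g\|_\sigma+\langle g\rangle\|f\|_\sigma,\tag{2.4}
$$
$$
\|P(fg)\|_\sigma\lesssim\langle f\rangle\big(\|Pg\|_\sigma+\|g\|_{-1}\big)+\langle g\rangle\|f\|_\sigma,\tag{2.5}
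$$
$$
\|[f,P]g\|_\sigma\lesssim\langle f\rangle\|g\|_{-1}+\big(\langle g\rangle+\langle Pg\rangle\big)\|f\|_\sigma,\tag{2.6}
$$
$$
\|T_fg\|_{1/2}+\|\Pi(f,g)\|_{1/2}\lesssim\langle f\rangle\|g\|_{1/2}+\langle g\rangle\|f\|_{1/2}.\tag{2.7}
$$

*Proof.* Multiplication by a $C^1$ function is bounded on $H^\sigma$. In each term $\Gamma^Jf\,\Gamma^Kg$ of $\Gamma^I(fg)$, put the factor of smaller order in $C^3$. Suppose it is $\Gamma^Jf$, so that $|J|\le s/2$. Either $J=0$, or $w_I\le\lambda w_K$. In both cases
$$
w_I\|\Gamma^Jf\|_{C^3}\lesssim w_K\langle f\rangle,\tag{2.8}
$$
and (2.4) follows.

The same argument gives (2.5), once we know that $\|P(f\bar Pg)\|_{H^1}\lesssim\|f\|_{C^3}\|g\|_{H^{-1}}$. To see this, let $f=\sum_{n\ge0}f_n$ be the dyadic decomposition. In $P(f_n\bar Pg)$, the frequency of $g$ and the output frequency have opposite signs, so both are $O(2^n)$. The $H^1$ norm of this term is thus $O(2^{2n}\|f_n\|_{L^\infty}\|g\|_{H^{-1}})$, which is summable.

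Since $[f,P]g=\bar P(fPg)-P(f\bar Pg)$, (2.6) follows from (2.5) and its conjugate. Finally, (2.7) is proved in Appendix A.1. ∎

**Lemma 2.4.** *Let $h$ be real, with $[h]_4\le c_0$ and $\|\partial h\|_{C^1}+\lambda[h]_3\le m\le c_0$. Let $\chi=\mathrm{id}+h$ and $F=f\circ\chi$. Then*
$$
[F]_3\sim[f]_3,\qquad\langle F\rangle\sim\langle f\rangle,\qquad\langle\partial F\rangle\sim\langle\partial f\rangle .
$$
*For $\sigma\in\{0,\frac12,1\}$ and $I\in\mathcal I$,*
$$
w_I\|\Gamma^IF-(\Gamma^If)\circ\chi\|_{H^\sigma}\lesssim m\||D|^\sigma f\|_0+\langle\partial f\rangle\|h\|_\sigma,\tag{2.9}
$$
*and one may replace $f$ by $F$ on the right.*

*Proof.* Composition with $\chi^{\pm1}$ is bounded on $H^\sigma$ and $\dot H^\sigma$, by interpolation. Put $f^\tau(t,x)=f(e^\tau t,e^{2\tau}x)$, so that $F^\tau=f^\tau\circ(\mathrm{id}+e^{-2\tau}h^\tau)$. Applying $\partial^j\partial_\tau^p$ at $\tau=0$, we see that $\Gamma^IF-(\Gamma^If)\circ\chi$ is a linear combination, with real coefficients, of the terms
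$$
(\partial^k\Gamma^Lf)\circ\chi\ \prod_{i=1}^k\Gamma_{-2}^{J_i}h,\qquad k\ge1,\quad J_i\ne0,\quad L+J_1+\dots+J_k=I.\tag{2.10}
$$
Let $K=L+(k,0)$, so that $|K|\le|I|$. We have $\operatorname{rk}K<\operatorname{rk}I$ unless all the $J_i$ equal $(1,0)$, in which case $K=I$. Thus $\Gamma^IF$ equals $(1+\partial h)^j(\Gamma^If)\circ\chi$ plus terms of smaller rank in $f$. The three equivalences follow by induction on the rank.

To prove (2.9), we distinguish three cases.

* If all the $J_i$ equal $(1,0)$, use $\|\partial h\|_{C^1}\le m$ and (2.1).
* If $k=1$ and $L=0$, put $\partial f$ in $C^1$ and $\Gamma^I_{-2}h$ in $H^\sigma$.
* Otherwise $w_I\le\lambda w_K$, and $w_I\le\lambda w_{J_i}$ for all $i$. The orders of any two factors add up to at most $|I|+1\le s$. Put a factor of largest order in $H^\sigma$, and the others, whose order is at most $s/2$, in $C^1$. This gives either $\lambda[h]_3\||D|^\sigma f\|_0$, by (2.1), or $\lambda[\partial f]_3\|h\|_\sigma$.

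Finally, suppose that the right hand side of (2.9) is finite for $F$. It is then finite for $f$, by induction on the rank. Summing (2.9) over $I$ and absorbing the first term, we obtain $\||D|^\sigma f\|_0\lesssim\||D|^\sigma F\|_0+\langle\partial F\rangle\|h\|_\sigma$. ∎

## 3. Normal form in conformal variables

We now derive the two systems on which the energy estimate will be performed.

### 3.1. The equations

Let $\alpha\mapsto\alpha+W(t,\alpha)$ be the boundary value of the conformal map from the lower half-plane onto the fluid, normalized by $W\in L^2$. Put $X=\operatorname{Re}W$ and $\chi=\mathrm{id}+X$, so that $W=2iP(\eta\circ\chi)$. Define
$$
Q=2P(\psi\circ\chi),\qquad Y=\frac{W_\alpha}{1+W_\alpha},\qquad R=\frac{Q_\alpha}{1+W_\alpha}.
$$
These functions are holomorphic. By conformal invariance, $Q$ is the trace of the complex potential, whence $R=(V-iB)\circ\chi$. The quantity to be estimated is
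$$
E(t)=\|W\|_1+\||D|^{1/2}Q\|_0+\|R\|_{1/2}.
$$
The following statement is local in time, and is proved in Appendix A.2.

**Proposition 3.1.** *Suppose that the data have size $\varepsilon$ and that $\|\eta(t)\|_{C^2}\le c_0$ on $[1,T_1]$, where $T_1<T$. Then $W$ is well defined, $|W_\alpha|\le1/2$, and $E+\|Y\|_0$ is bounded on $[1,T_1]$. Moreover $E(1)\lesssim\varepsilon$, and $\Gamma^I(W,W_\alpha,Q_\alpha)$ is continuous in time with values in $H^1$ for $|I|\le s/2+5$.*

Introduce the real functions
$$
\beta=2\operatorname{Re}P(R\bar Y),\qquad b=2\operatorname{Re}R-\beta,\qquad c=|1-Y|^2,\qquad\kappa=\alpha+2X,
$$
$$
a=i\partial\bar P|R|^2-iR\bar R_\alpha=2\operatorname{Im}P(R\bar R_\alpha),
$$
$$
\mu=\beta_\alpha-2\operatorname{Re}(\bar YR_\alpha)=2\operatorname{Re}P(R\bar Y_\alpha-Y\bar R_\alpha).
$$
The first expressions of $a$ and $\mu$ will give pointwise bounds, and the second ones Sobolev bounds.

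**Lemma 3.2.** *With $D_t=\partial_t+b\partial_\alpha$, one has*
$$
D_tW+cQ_\alpha=\bar P(\bar RY-R\bar Y),\qquad D_tQ-iW=\bar P|R|^2,\tag{3.1}
$$
$$
D_tY+cR_\alpha=(1-Y)\mu,\qquad D_tR-i(1+a)Y=-ia,\tag{3.2}
$$
$$
D_t\kappa=\beta,\qquad c\,\kappa_\alpha=1-|Y|^2.\tag{3.3}
$$

*Proof.* In the variable $\alpha$, the field $\partial_t+V\partial_x$ becomes $D_t=\partial_t+b\partial_\alpha$ for some real $b\in L^2$, and (0.1) gives
$$
\partial_tW+b(1+W_\alpha)=\bar R,\qquad \operatorname{Re}D_tQ=-\operatorname{Im}W+\tfrac12|R|^2.\tag{3.4}
$$
Multiply the first equation by $1-Y=(1+W_\alpha)^{-1}$ and apply $\bar P$. We get $\bar Pb=\bar R-\bar P(\bar RY)$, which identifies $b$. Since $D_tW=\bar R-b$ and $cQ_\alpha=R-R\bar Y$, the first identities of (3.1) and (3.3) follow. The second identity of (3.3) amounts to $\kappa_\alpha=|1+W_\alpha|^2-|W_\alpha|^2$.

Next, $D_tQ-|R|^2-iW=\partial_tQ-R\,\partial_tW-iW$ is holomorphic, with real part $-\frac12|R|^2$. It is therefore $-P|R|^2$, which completes (3.1). Differentiation gives
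$$
D_tW_\alpha=\bar R_\alpha-b_\alpha(1+W_\alpha),\qquad D_tQ_\alpha=iW_\alpha+\partial\bar P|R|^2-b_\alpha Q_\alpha .
$$
Hence $D_tY=(1-Y)^2\bar R_\alpha-(1-Y)b_\alpha$ and $D_tR=i(1-Y)(W_\alpha-a)$. This is (3.2). ∎

### 3.2. Bounds for the coefficients

Let $C_0\ge1$ be a constant, to be chosen in terms of $T_0$ and $B_\infty$. Put
$$
m=C_0\sqrt{\varepsilon/t},\qquad\nu=C_0\,\varepsilon\,t^{-1/2+\sqrt\varepsilon/4}.
$$
Until the end of Section 4 we work on an interval $[1,T_1]$ as in Proposition 3.1, under the following bootstrap hypothesis.

**Assumption 3.3.** *On $[1,T_1]$,*
$$
\|(W_\alpha,Q_\alpha)\|_{C^6}\le C_0\varepsilon t^{-1/2},\qquad[W_\alpha]_5+[Q_\alpha]_5+\ell^{-1}[W]_5\le\nu .
$$

Since $\ell\,t^{-\sqrt\varepsilon/2}\lesssim\varepsilon^{-1/2}$, we have for each fixed $k$
$$
\lambda\ell\nu+\ell^k\nu^2\lesssim m,\qquad\lambda\ell\nu^2+\ell^k\nu^3\lesssim m^2.\tag{3.5}
$$
Moreover $m$ and $\ell\nu$ are uniformly small. So Lemma 2.4 applies to $h=X$ and $h=2X$, with a fixed multiple of $m$.

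A *monomial of degree $d$* is an expression built from $d$ factors among $Y,R,\bar Y,\bar R$ by means of products, projections $P,\bar P$, and at most two derivatives $\partial$. Time derivatives are always eliminated by (3.2), and only finitely many monomials will occur. In degree two there is at most one nontrivial projection, applied to a product. We call such a monomial *regular* if this projection is absent or is differentiated.

**Lemma 3.4.** (i) *Every monomial satisfies $\langle F\rangle\lesssim m$. In degree at least two, $\lambda[F]_3\lesssim m^2$. If the degree is at least three, or if $F$ is regular of degree two, then $\langle F\rangle\lesssim m^2$. In particular,*
$$
\lambda[\beta]_3+\langle\partial\beta\rangle+\langle\mu\rangle\lesssim m^2,\qquad
\langle F\rangle+\langle\partial F\rangle+\langle D_tF\rangle\lesssim m^2\quad\text{for }F\in\{a,|Y|^2\}.\tag{3.6}
$$
(ii) *One has $\|Y\|_0+\|c-1\|_0+\|b\|_{1/2}\lesssim E$ and*
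$$
\|Y-W_\alpha\|_0+\|R-Q_\alpha\|_0+\big\||Y|^2\big\|_0+\|\mu\|_0+\|P(R\bar Y)\|_{1/2}+\|a\|_{1/2}\lesssim mE.\tag{3.7}
$$

*Proof.* (i) We have $\|(Y,R)\|_{C^6}\lesssim m$ and $[Y]_5+[R]_5\lesssim\nu$. By (2.2), a monomial with $k$ projections satisfies $\|F\|_{C^3}\lesssim[F]_3\lesssim\ell^k\nu^d$. In view of (3.5), it only remains to bound the $C^3$ norm of the monomials of degree one and of the regular ones of degree two. This follows from the $C^6$ bound, since $\|\partial Pf\|_{C^3}\lesssim\|f\|_{C^5}$ by (2.3).

(ii) Apply (2.4) to $Y=W_\alpha-YW_\alpha$ and absorb the term $m\|Y\|_0$. Then apply (2.4) to $Q_\alpha-R=RW_\alpha$ and to $|Y|^2$. The bounds for $P(R\bar Y)$, $a$ and $\mu$ are cases of (2.5) with $Pg=0$. Those for $b$ and $c$ follow. ∎

### 3.3. System for the new unknowns

Set $Y^\sharp=Y-P|Y|^2$ and $R^\sharp=R-P(\bar YR)$.

**Proposition 3.5.** *Let $(u,v,A)$ be either $(W,Q,1)$ or $(Y^\sharp,R^\sharp,1+a)$. Then*
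$$
D_tu+c\,\partial v=f,\qquad D_tv-iAu=g,\tag{3.8}
$$
*where*
$$
\|f\|_0+\|g\|_{1/2}\lesssim mE,\qquad\langle\partial f\rangle+\langle\partial g\rangle\lesssim m^2,\qquad\|Pf\|_0+\|Pg\|_{1/2}\lesssim m^2E.\tag{3.9}
$$

*Proof.* In both cases $f$ and $g$ are sums of monomials of degree at least two with at most one derivative. So the middle estimate follows from Lemma 3.4(i). For $(W,Q,1)$, the other two follow from (3.1) and (2.4).

For the second system, write $F\equiv_\sigma F'$ when $\|F-F'\|_\sigma\lesssim m^2E$. By (3.7), it suffices to show that $f\equiv_0\bar P\mu$ and $g\equiv_{1/2}-i\bar Pa$.

**Step 1: A Leibniz rule.** Let $(G,\sigma)$ be $(Y,0)$ or $(R,\frac12)$, and put $q=D_t\bar Y+\bar R_\alpha$. Then
$$
D_tP(\bar YG)=P(\bar YD_tG)-P(G\bar R_\alpha)+P(Gq)+[b,P]\partial(\bar YG).
$$
The last term is $\equiv_{1/2}0$ by (2.6). By (3.2), $q=(1-c)\bar R_\alpha+(1-\bar Y)\mu$, so that $\langle q\rangle\lesssim m^2$ and $\|q\|_{-1}\lesssim mE$.

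On the other hand $\partial_t\bar Y$ is antiholomorphic, so $Pq=P(b\bar Y_\alpha)$. Hence $\|Pq\|_{1/2}\lesssim mE$ by (2.5). Another application of (2.5) gives $P(Gq)\equiv_\sigma0$. Therefore
$$
D_tP(\bar YG)\equiv_\sigma P(\bar YD_tG)-P(G\bar R_\alpha).\tag{3.10}
$$

**Step 2: The first equation.** We have
$$
c\,\partial P(\bar YR)=P(\bar YcR_\alpha)+P(R\bar Y_\alpha)+P\big((c-1)R\,\bar Y_\alpha\big)+[c-1,P]\partial(\bar YR).
$$
The last two terms are $\equiv_00$, by (2.5) and (2.6). With (3.2) and (3.10), this gives
$$
f\equiv_0(1-Y)\mu-P\big(\bar Y(1-Y)\mu\big)-P(R\bar Y_\alpha-Y\bar R_\alpha)\equiv_0\mu-P\mu=\bar P\mu .
$$

**Step 3: The second equation.** In the same way,
$$
g\equiv_{1/2}-ia+P(R\bar R_\alpha)+iP(a\bar Y)+i[a,P]|Y|^2.
$$
The last two terms are $\equiv_{1/2}0$, by (2.5) and (2.6). Since $P(R\bar R_\alpha)=iPa$, we obtain $g\equiv_{1/2}-i\bar Pa$. ∎

## 4. Commutation with the Z-field and energy estimate

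In this section we apply all the $\Gamma^I$ at once to (3.8), in the variable $\kappa$.

Set $\Omega(v,g)=\operatorname{Re}\int i\,\partial v\,\bar g$. This symmetric form is continuous on $\dot H^{1/2}$ and invariant under increasing changes of variables. If $v$ is holomorphic, then $\Omega(v,v)=\||D|^{1/2}v\|_{L^2}^2$ and $\Omega(v,\bar Pg)=0$.

**Lemma 4.1.** *Let $b,c,A$ be any real bounded Lipschitz functions of $(t,x)$, with $\inf c>0$. Let $(u,v)\in L^\infty(L^2\times\dot H^{1/2})$ solve (3.8), with $D_t=\partial_t+b\partial$ and $(f,g)\in L^\infty(L^2\times H^{1/2})$. Then*
$$
e=\int\frac Ac|u|^2+\Omega(v,v)
$$
*is a Lipschitz function of time, and*
$$
e'=\int\Big(\partial_t\frac Ac+\partial\frac{bA}c\Big)|u|^2+2\operatorname{Re}\int\frac Acf\bar u+2\Omega(v,g).\tag{4.1}
$$

*Proof.* Suppose first that $u,v$ are smooth in $x$. Since $\Omega(v,b\partial v)=0$,
$$
\frac d{dt}\Omega(v,v)=2\operatorname{Re}\int A\,\partial v\,\bar u+2\Omega(v,g).
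$$
The first term cancels the contribution of $c\,\partial v$ to the derivative of $\int(A/c)|u|^2$, and (4.1) follows.

In general, apply a mollifier $J_\tau$ in $x$. By Friedrichs' lemma, its commutator with a bounded Lipschitz function is uniformly bounded from $H^{\sigma-1}$ to $H^\sigma$ for $0\le\sigma\le1$, and tends strongly to zero. The extra source terms therefore tend to zero in $L^1(L^2\times H^{1/2})$. We pass to the limit in (4.1), integrated between any two times. ∎

**Proposition 4.2.** *Under Assumption 3.3 there is a Lipschitz function $\mathcal E(t)$ such that $\mathcal E\sim E^2$ and $\mathcal E'\lesssim m^2\mathcal E$.*

*Proof.* Let $(u,v,A)$ be as in Proposition 3.5. By Lemma 3.4,
$$
\|u\|_0+\||D|^{1/2}v\|_0\lesssim E,\qquad\langle\partial u\rangle+\langle\partial v\rangle\lesssim m,\qquad\text{and }\langle u\rangle\lesssim m\text{ for the second system.}\tag{4.2}
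$$

**Step 1: Change of variables.** Write $\tilde F=F\circ\kappa^{-1}$ and $\zeta=|Y|^2$. By (3.3), the system (3.8) becomes
$$
(\partial_t+\tilde\beta\partial)\tilde u+(1-\tilde\zeta)\partial\tilde v=\tilde f,\qquad(\partial_t+\tilde\beta\partial)\tilde v-i\tilde A\tilde u=\tilde g.\tag{4.3}
$$
By Lemma 2.4, the pair $(\tilde u,\tilde v)$ satisfies (4.2). The same lemma, with (3.6) and (3.7), gives
$$
\lambda[\tilde\beta]_3+\langle\partial\tilde\beta\rangle+\langle\tilde\zeta\rangle+\langle\tilde a\rangle\lesssim m^2,\qquad\|\tilde\beta\|_{1/2}+\|\tilde\zeta\|_0+\|\tilde a\|_{1/2}\lesssim mE.\tag{4.4}
$$

**Step 2: Commutators.** For $I\in\mathcal I$, set $u_I=\Gamma_1^I\tilde u$ and $v_I=\Gamma^I\tilde v$. Apply $\Gamma_2^I$ to the first equation of (4.3) and $\Gamma_1^I$ to the second. Then $(u_I,v_I)$ solves (4.3) with right hand sides
$$
f_I=\Gamma_2^I\tilde f-\sum\binom IJ\big(\Gamma_{-1}^J\tilde\beta\ \partial u_K-\Gamma^J\tilde\zeta\ \partial v_K\big),
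$$
$$
g_I=\Gamma_1^I\tilde g-\sum\binom IJ\big(\Gamma_{-1}^J\tilde\beta\ \partial v_K-i\,\Gamma^J\tilde A\ u_K\big),
$$
where the sums are over $J+K=I$, $J\ne0$. Denote by $O_\sigma(r)$ any function $F$ such that $w_I\|F\|_{H^\sigma}\lesssim r$. We claim that the two sums are $O_0(m^2E)$ and $O_{1/2}(m^2E)$ respectively.

If $|J|>s/2$, put the factor carrying $K$ in $C^1$, as in (2.8). By (4.2) and the second part of (4.4), we get the bound $m\cdot mE$.

If $|J|\le s/2$, put the coefficient in $C^1$. The index $K'=K+(1,0)$ belongs to $\mathcal I$, and (2.1) and (4.2) give
$$
w_{K'}\big(\|u_K\|_{H^1}+\|\partial v_K\|_{H^{1/2}}\big)\lesssim E.
$$
When $J=(1,0)$, we have $K'=I$. The coefficient is then $\partial\tilde\beta$, $\partial\tilde\zeta$ or $\partial\tilde A$, which is $O(m^2)$ in $C^1$. For any other $J$ we have $\operatorname{rk}J\ge2$, hence $w_I\le\lambda w_{K'}$, and we use $\lambda([\tilde\beta]_3+[\tilde\zeta]_3+[\tilde a]_3)\lesssim m^2$. This is the reason for giving $Z$ rank two. The claim is proved.

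**Step 3: Return to the variable $\alpha$.** Combining Step 2 with (2.9), (3.9) and (4.2), we obtain
$$
\begin{aligned}
u_I\circ\kappa&=\Gamma_1^Iu+O_0(mE),&\qquad f_I\circ\kappa&=\bar P\Gamma_2^If+O_0(m^2E),\\
v_I\circ\kappa&=\Gamma^Iv+O_{1/2}(mE),&\qquad g_I\circ\kappa&=\bar P\Gamma_1^Ig+O_{1/2}(m^2E).
\end{aligned}\tag{4.5}
$$
The leading terms on the left are holomorphic, of weighted size $E$ in $L^2\times\dot H^{1/2}$. Those on the right are antiholomorphic, of weighted size $mE$.

Let $e_I$ be the energy that Lemma 4.1 attaches to $(u_I,v_I)$ and the system (4.3). We write all integrals in the variable $\alpha$. The weight becomes $A\kappa_\alpha/(1-\zeta)=1+O(m)$, and $\Omega$ is unchanged. Hence
$$
w_I^2e_I=w_I^2\Big(\|\Gamma_1^Iu\|_{L^2}^2+\||D|^{1/2}\Gamma^Iv\|_{L^2}^2\Big)+O(mE^2).\tag{4.6}
$$
In (4.1), the coefficient of $|u_I|^2$ is $O(m^2)$ by (3.6). Therefore
$$
w_I^2e_I'=2w_I^2\Big(\operatorname{Re}\int\bar P\Gamma_2^If\ \overline{\Gamma_1^Iu}\,d\alpha+\Omega(\Gamma^Iv,\bar P\Gamma_1^Ig)\Big)+O(m^2E^2).
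$$
Both terms in the parenthesis vanish by orthogonality. Moreover $w_I$ is nonincreasing, and (4.6) gives $-w_I^2e_I\lesssim mE^2$. So
$$
(w_I^2)'e_I\lesssim\frac{\sqrt\varepsilon}t\,mE^2\le m^2E^2.
$$

**Step 4: Coercivity.** Let $\mathcal E$ be the sum of the $w_I^2e_I$ over $I\in\mathcal I$ and over the two systems. We have shown that $\mathcal E'\lesssim m^2E^2$. Separating low and high frequencies gives
$$
\|R\|_{1/2}\lesssim\||D|^{1/2}R\|_0+\||D|^{1/2}Q\|_0+\|R-Q_\alpha\|_0 .
$$
Since $m$ is small, (3.7) then implies
$$
E\sim\|W\|_0+\||D|^{1/2}Q\|_0+\|Y^\sharp\|_0+\||D|^{1/2}R^\sharp\|_0 .
$$
By (4.6), $\mathcal E\sim E^2$. ∎

## 5. Proof of the main Sobolev estimate

It remains to deduce Assumption 3.3 from (1.2) and (1.3), and to go back to the Eulerian unknowns.

**Step 1: The energy bound.** Suppose that $\|\eta\|_{C^2}\le c_0$ and that Assumption 3.3 holds on $[1,T_1]$. Since $m^2=C_0^2\varepsilon/t$, Propositions 3.1 and 4.2 and Gronwall's lemma give
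$$
E(t)\lesssim\varepsilon\,t^{CC_0^2\varepsilon}\le\varepsilon\,t^{\sqrt\varepsilon}.\tag{5.1}
$$
The implicit constant does not depend on $C_0$. Removing the weights and using (3.7), we get
$$
\|\Gamma^IW\|_{H^1}+\|\Gamma^IQ_\alpha\|_{L^2}\lesssim\varepsilon\,t^{1/8}\qquad(I\in\mathcal I).\tag{5.2}
$$

**Step 2: Closing the bootstrap.** We claim that Assumption 3.3 holds with $C_0$ replaced by $C_1(T_0+B_\infty)$, where $C_1\lesssim1$. For $t\le T_0$ this follows from (5.2) and the Sobolev embedding. For $t\ge T_0$, (5.2) takes care of the terms $t^{-2}\|\cdot\|_{H^1}$, and we are left with the $L^\infty$ norms.

Let $I=(j,p)$ with $|I|\le s/2+5$. We have $\|\Gamma^IX\|_{L^\infty}\le\ell\nu\le t^{-1/4}$, and $\|\partial^4\Gamma^IX\|_{L^\infty}\lesssim t^{1/8}$ by (5.2). By interpolation, $\|\Gamma^IX\|_{C^2}\lesssim1$. For $\varphi\in\{\eta,\psi\}$, (2.3) and (2.10) thus give
$$
\|\partial P\Gamma^I(\varphi\circ\chi)\|_{L^\infty}\lesssim\|\Gamma^I\varphi\|_{\dot C^{1/2}}+\sum_{p'\le p,\ j'+p'\le|I|+1}\|\partial^{j'+1}Z^{p'}\varphi\|_{L^\infty}.
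$$
By (1.3), and the second part of (2.3) when $\varphi=\psi$, the right hand side is $O(B_\infty\varepsilon t^{-1/2+B'_\infty\varepsilon^2})$. When $p=0$ and $j\le6$, it is $O(B_\infty\varepsilon t^{-1/2})$ by (1.2). Since $B'_\infty\varepsilon^2\le\sqrt\varepsilon/4$, this proves the claim for $W_\alpha$ and $Q_\alpha$. Likewise (2.10) gives
$$
[\eta\circ\chi]_5\lesssim(1+B_\infty)\,\varepsilon\,t^{-1/2+\sqrt\varepsilon/4},
$$
and $[W]_5\lesssim\ell[\eta\circ\chi]_5$ by (2.2). The claim is proved.

Choose $C_0=2C_1(T_0+B_\infty)$. Note also that $\|\eta\|_{C^2}\lesssim[W]_3\lesssim C_0\varepsilon$, which is less than $c_0/2$. So both hypotheses of Step 1 improve themselves. For $C_1$ large, both hold strictly at $t=1$, because $E(1)\lesssim\varepsilon$. By continuity they hold on $[1,T[$, and so does (5.1).

**Step 3: The Eulerian unknowns.** Apply Lemma 2.4 to
$$
\eta\circ\chi=\operatorname{Im}W,\qquad\psi\circ\chi=\operatorname{Re}Q,\qquad(V-iB)\circ\chi=R .
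$$
It yields
$$
\|\eta\|_1+\||D|^{1/2}\psi\|_0+\|V\|_{1/2}+\|B\|_{1/2}\lesssim E,\qquad\langle\eta\rangle+\langle B\rangle\lesssim1 .
$$
Now $\omega=\psi-T_B\eta$ and $\partial\omega=V+\Pi(B,\eta)$. By (2.7),
$$
\||D|^{1/2}\omega\|_1\lesssim\||D|^{1/2}\omega\|_0+\|\partial\omega\|_{1/2}\lesssim E .
$$
The indices in $\mathcal I$ with $p\le k$ have rank at most $s-1+k$. So (5.1) gives, with $C_2\lesssim1$,
$$
M_s^{(k)}(t)\le C\lambda^{-(s-1+k)}E(t)\le C_2\,\varepsilon\,t^{(s+k)\sqrt\varepsilon}.
$$
Take $B_2=9C_2$, and $\varepsilon_0$ so small that $\delta_{s_1}<1/32$ and $T_0^{\delta_{s_1}}\le2$. Theorem 1.1 is proved. ∎

## Appendices

### A.1. Paraproducts

As in [2], $T_fg$ is the bilinear Fourier multiplier with a smooth symbol $\theta(\xi_1,\xi_2)$ having the following properties, for some $0<\epsilon_1<\epsilon_2<1/2$:

* $\theta=1$ if $|\xi_1|\le\epsilon_1|\xi_2|$ and $|\xi_2|\ge2$;
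* $\theta=0$ if $|\xi_1|\ge\epsilon_2|\xi_2|$ or $|\xi_2|\le1$;
* $|\nabla^k\theta|\lesssim(1+|\xi_2|)^{-k}$ for each $k$.

*Proof of (2.7).* The symbol of $\Pi$ is $i(1-\theta)\xi_2-i\theta\xi_1$. Both this symbol and $\theta$ belong to the class
$$
|\partial_{\xi_1}^{k_1}\partial_{\xi_2}^{k_2}\vartheta|\lesssim\big(1+\min(|\xi_1|,|\xi_2|)\big)(1+|\xi_1|)^{-k_1}(1+|\xi_2|)^{-k_2}.
$$
The field $Z$ acts on the corresponding operator $\mathrm{Op}_\vartheta(f,g)$ by Leibniz' rule, with an extra term of symbol $-2\xi\cdot\nabla\vartheta$. That symbol is in the same class. By (2.8) and the symmetry of the class, it suffices to prove
$$
\|\mathrm{Op}_\vartheta(f,g)\|_{H^{1/2}}\lesssim\|f\|_{H^{1/2}}\|g\|_{C^3}.\tag{A.1}
$$
On dyadic blocks $f_j,g_k$ with $j,k\ge0$, the kernel has $L^1$ norm $O(2^k)$. So
$$
\|\mathrm{Op}_\vartheta(f_j,g_k)\|_{L^2}\lesssim2^k\|f_j\|_{L^2}\|g_k\|_{L^\infty}.
$$
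The output frequency is comparable to $2^j$ if $j\ge k+3$, and is $O(2^k)$ otherwise. Hence $\|\mathrm{Op}_\vartheta(f,g_k)\|_{H^{1/2}}\lesssim2^{3k/2}\|f\|_{H^{1/2}}\|g_k\|_{L^\infty}$, and we sum over $k$. ∎

### A.2. Propagation of regularity

We prove Proposition 3.1. Assumption 3.3 is not used here. Except at $t=1$, the bounds may depend on the solution and on $T_1$.

**Step 1: The conformal map.** Let $H=i(P-\bar P)$ be the Hilbert transform. We solve Theodorsen's equation $X=H(\eta\circ(\mathrm{id}+X))$ by iteration, starting from $X=0$. The right hand side is a contraction of $L^2$.

Since $\partial H$ maps $C^{3/2}$ to $C^{1/2}$, the iterates satisfy $\|\partial X\|_{C^{1/2}}\lesssim c_0$. For $k\le s$, the chain rule gives
$$
\|\partial^k(\eta\circ(\mathrm{id}+X))\|_{L^2}\le c_0\|\partial^kX\|_{L^2}+C(\|\eta\|_{H^s},\|X\|_{H^{k-1}}).
$$
By induction on $k$, the iterates are bounded in $H^s$. So $W=X+i\eta\circ\chi$ is holomorphic, belongs to $H^s$, and satisfies $|W_\alpha|\le1/2$. The extension of $\alpha+W$ to the lower half-plane is then injective, and its image is the fluid domain.

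From $\partial\psi\in H^1$ we get $R\in H^1$, hence $B\in L^\infty$. Then $\partial\psi=\partial\omega+\partial T_B\eta\in H^{s-1}$, and so $Q_\alpha,R,V,B\in H^{s-1}$. By (0.1), $\eta$ is Lipschitz in time with values in $L^2$, and so is the fixed point $X$. This justifies the computations of Lemma 3.2.

**Step 2: Regularity at a fixed time.** We begin with $t=1$. In this step the data are regarded as independent of time, so that $Z=2x\partial_x$ and $\lambda=1$. By (1.1),
$$
\|\eta\|_1+\||D|^{1/2}\psi\|_{1/2}+\|\partial\omega\|_{1/2}\lesssim\varepsilon,
$$
and $[f]_5\lesssim\|f\|_0$ by the Sobolev embedding. Lemma 2.4 shows that the iterates of Step 1 stay in a ball $\|X\|_1\le C\varepsilon$. With (2.4), it then shows successively that
$$
\|W\|_1,\quad\||D|^{1/2}Q\|_0,\quad\|Q_\alpha\|_0,\quad\|Y\|_0,\quad\|R\|_0,\quad\|B\|_0
$$
are $O(\varepsilon)$.

We still need half a derivative on $R$. Apply $\Gamma^I$, $I\in\mathcal I$, to $\partial\omega=V+\Pi(B,\eta)$. The term in which all the fields fall on $B$ is $\partial\eta\,\Gamma^IB-\partial T_{\Gamma^IB}\eta$, and $\|T_f\eta\|_{H^2}\lesssim\|f\|_{L^2}\|\eta\|_{H^3}$. The other terms of $\Gamma^I\Pi(B,\eta)$ involve $\Gamma^JB\in H^1$ with $|J|<|I|$, and are bounded by (A.1) or its symmetric version. Therefore
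$$
\|\Gamma^IV+\partial\eta\,\Gamma^IB\|_{H^{1/2}}\lesssim\varepsilon .
$$
Now $1+W_\alpha=\chi_\alpha\,(1+i\partial\eta)\circ\chi$. By (2.10), $\operatorname{Re}\big((1+W_\alpha)\Gamma^IR\big)$ is thus a linear combination of terms
$$
\chi_\alpha\,(\Gamma^KV+\partial\eta\,\Gamma^KB)\circ\chi\ \prod_i\Gamma_{-2}^{J_i}X,\qquad K,J_i\in\mathcal I .
$$
These are $O(\varepsilon)$ in $H^{1/2}$, since $H^1\cdot H^{1/2}\subset H^{1/2}$. The function $(1+W_\alpha)\Gamma^IR$ is holomorphic, hence controlled by its real part. We conclude that $\|R\|_{1/2}\lesssim\varepsilon$.

For the indices $I=(j,0)$, this last argument needs only the regularity obtained in Step 1. It shows that $R$ is bounded in $H^{s-1/2}$ on $[1,T_1]$.

**Step 3: Dilations.** Put $\Lambda=\alpha\partial_\alpha$, $U=(Y,R)$ and $\mathcal H^n=H^n\times H^{n+1/2}$. We show by induction on $p\le s_1$ that $\Lambda^pU$ is bounded in $\mathcal H^n$ on $[1,T_1]$, where $n=s-1-p\ge2$. The case $p=0$ has just been treated.

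For $0<\tau\le1$, let $Sf(\alpha)=f(e^\tau\alpha)$ and $\Delta=(S-1)/\tau$. These operators commute with $P$ and $\partial_t$, and
$$
\Delta(FG)=F\,\Delta G+\Delta F\,SG,\qquad\Delta\partial=\partial\Delta+\tau^{-1}(e^{-\tau}-1)\,\partial S .
$$
Apply $\Delta\Lambda^{p-1}$ to (3.2). Then $\dot U=\Delta\Lambda^{p-1}U$ solves (3.8) with $A=1+a$. We claim that, uniformly in $\tau$,
$$
\|(f,g)\|_{\mathcal H^n}\le C\big(1+\|\dot U\|_{\mathcal H^n}\big).
$$

Indeed, use the second expressions of $a$ and $\mu$. Each term of (3.2) contains at most one space derivative, and in the second equation it falls on $R$ or $\bar R$. So $\partial_tU$ is a sum of multilinear maps from $\mathcal H^{n+1}$ to $\mathcal H^n$. The terms without $\dot U$ are thus bounded by the induction hypothesis.

In the remaining terms, $\dot U$ occurs either undifferentiated in the first equation, or through $a$, $b$ or $\mu$. They are bounded by the algebra property and by the inequality
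$$
\|P(F\bar G)\|_{H^\sigma}\lesssim\|F\|_{H^\sigma}\|G\|_{H^1}\qquad(\sigma\ge0,\ G\text{ holomorphic}),
$$
which holds because the output frequency is smaller than that of $F$. This proves the claim.

We have $a,b,c-1\in H^{s-1}$. Moreover $a\ge0$, as observed by Wu [9]:
$$
a=\operatorname{Re}(\bar R\,|D|R)-\tfrac12|D|\,|R|^2=\frac1{2\pi}\int\frac{|R(\alpha)-R(\alpha')|^2}{(\alpha-\alpha')^2}\,d\alpha'.
$$
So the energy of Lemma 4.1 is coercive on holomorphic pairs. Apply that lemma to $\partial^k\dot U$ for $k\le n$; the commutators are $O(\|\dot U\|_{\mathcal H^n})$ in $L^2\times H^{1/2}$. Estimate the $L^2$ norm of the second component of $\dot U$ directly from its equation. Step 2 and Gronwall's lemma then bound $\dot U$ in $\mathcal H^n$ uniformly in $\tau$. Letting $\tau\to0$ completes the induction.

**Step 4: Time derivatives.** Since $W_\alpha=Y/(1-Y)$, the function $\Lambda^pW_\alpha$ is bounded in $H^{s-1-p}$. Integrating in time the equations
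$$
\partial_tW=\bar R-b(1+W_\alpha),\qquad\partial_tQ=iW+\bar P|R|^2-bR(1+W_\alpha),
$$
we bound $\Lambda^p(W,Q)$ in $L^2\times\dot H^{1/2}$.

In these equations and in (3.2), a time derivative costs at most one space derivative. By induction on $k$, for $k+p\le s_1$,
$$
\partial_t^k\Lambda^p(W,Q,R)\quad\text{is bounded in}\quad H^{s-k-p}\times\dot H^{1/2}\times H^{s-k-p-1/2},
$$
and $\partial_t^k\Lambda^pY$ is bounded in $H^{s-1-k-p}$. By Step 2, these norms are $O(\varepsilon)$ at $t=1$. Since $Z=t\partial_t+2\Lambda$, we obtain the bounds on $E$ and $\|Y\|_0$. Finally, for $|I|\le s/2+5$, the time derivative of $\Gamma^I(W,W_\alpha,Q_\alpha)$ is bounded in $H^1$, which gives the asserted continuity. ∎
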